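# Twisted Fock modules at arbitrary level and Whittaker modules for principal W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of Whittaker modules for the principal W-algebra of any reductive Lie algebra at any non-critical level. We show that modules with an irregular singularity of given leading term are equivalent to less singular modules for the W-algebra of the centraliser of that term, twisted by an element of the Weyl group. As a consequence, universal Whittaker modules of any rational rank with regular leading term are simple, and a finite procedure decides simplicity in all other cases. For $\mathcal W(\mathfrak{gl}_n)$ we also treat arbitrary eigenvalues of the first modes, and identify the lattice of submodules with that of a Verma module of smaller rank.

## 1. Introduction

A Whittaker module for a W-algebra is a module generated by a common eigenvector of all sufficiently high modes of the generating fields. The notion goes back to Kostant [Kos78] for semisimple Lie algebras. For W-algebras its interest comes from gauge theory, where such vectors describe irregular singularities of conformal blocks [Gai13, GT12, KMST13] and their norms give instanton partition functions [BFN16]. The basic problem is to decide when the universal module generated by such a vector is simple, and to find its submodules when it is not.

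For the Virasoro algebra, simplicity was settled in [OW09, LGZ11, FJK12], and the simple smooth modules were described in [MZ14]. In higher rank, Whittaker vectors have been constructed in completed Verma modules [BFN16, BBCC24], but little is known about the modules they generate. One difficulty is that the modes no longer span a Lie algebra. The best result we know of is a recent theorem of Adamović and Yu [AY26] for $\mathfrak{sl}_3$. They prove that the universal Whittaker module is simple when the eigenvalue of $L_1$ is non-zero, by realising it as the tensor product of a Virasoro Whittaker module and a Fock module. The modules attached to the vectors of [BBCC24] are left there for future work.

Part I proves a structure theorem valid for all types and all non-critical levels. Our starting point is the construction of Borot, Kramer and Schüler [BKS], which extends [BM13, BBCCN24]. At self-dual level, $\mathcal W(\mathfrak{gl}_n)$ consists of Weyl-invariant elements of a Heisenberg vertex algebra. They twist a Fock module by an arbitrary element of the Weyl group and shift the Heisenberg fields by a scalar function, the dilaton shift. They then invert the linear part of the shifted W-modes, and obtain Airy structures.

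We take a dilaton shift with a pole of order greater than one. The inversion then shows that the two algebras generate the same operators. Two obstacles have to be removed.

- At a general level the W-algebra is not Weyl-invariant, so twisted Fock modules do not restrict to ordinary modules. We show that invariance can be restored after completing at the dilaton shift.
- The linear part is not invertible when the leading term of the shift is singular. We then replace the Heisenberg algebra by the W-algebra of a Levi subalgebra.

The outcome is Theorem 2.2, which is stated in Section 2 and proved in Section 3.

In Part II we apply this to Whittaker modules. Theorem 4.2 decides simplicity for every rational rank and every choice of eigenvalues. Theorem 5.1 gives the submodules of the Whittaker modules of $\mathcal W(\mathfrak{gl}_n)$ with arbitrary eigenvalues of the first modes. For instance, at every non-critical level:

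- the module generated by the Gaiotto vector is simple for every simple Lie algebra;
- for $\mathfrak{sl}_3$, every non-zero pair of eigenvalues of the first modes gives a simple module;
- for $\mathfrak{sl}_n$ with $n\ge4$, reducible modules occur, exactly when two roots of an explicit polynomial differ by an entry of the Kac table.

Theorem 2.2 is a quantum counterpart of the splitting of a formal connection according to its leading term [BV83], and it resembles the Hecke algebra isomorphisms of Howe and Moy [How85]. Theorem 5.1 is analogous to results of Miličić and Soergel [MS97]. Our filtration is a variant of those of Li [Li04], and related completions appear in [AKM15]. The view of twisted modules in Section 3.4 is that of [FS04].

**Remark 1.1.** We do not classify all simple modules. Already for the Virasoro algebra there are simple modules on which the leading mode has no eigenvector [MZ14], and these are outside our scope.

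### Notation

We work over $\mathbb C$. Modules over vertex algebras are weak modules, so no grading is assumed. We write $p_{(n)}$ for the coefficient of $x^{-n-1}$ in $Y(p,x)$. If $u$ has conformal weight $\Delta$, we also write $Y(u,x)=\sum_n u_nx^{-n-\Delta}$. The symbol $O(x^\lambda)$ denotes a series all of whose exponents are at least $\lambda$.

# Part I – Modules with an irregular singularity

## 2. Reduction to a Levi subalgebra

### 2.1 Preliminaries on W-algebras and twisted modules

Let $\mathfrak g$ be a reductive Lie algebra with Cartan subalgebra $\mathfrak h$, Weyl group $\mathsf W$ and a fixed set of simple roots. Let $\kappa$ be a non-degenerate invariant symmetric form. It is the level measured from the critical one, so $\kappa=(k+h^\vee)(\cdot,\cdot)$ for simple $\mathfrak g$. We use it to identify $\mathfrak h$ with $\mathfrak h^*$.

Let $\pi$ be the Heisenberg vertex algebra of $(\mathfrak h,\kappa)$, with generating fields $b^h$. The Miura map embeds the principal W-algebra $\mathcal W(\mathfrak g)$ in $\pi$ as a graded subalgebra. We use three standard facts, valid at every level [FBZ04, Ara17, Gen20].

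- **(W1)** $\mathcal W(\mathfrak g)$ is freely generated by homogeneous elements $u^1,\dots,u^\ell$ of weights $\Delta_a$. Each $u^a$ equals $P_a(b)$ plus terms containing derivatives, where $P_1,\dots,P_\ell$ are basic invariants of $\mathsf W$.
- **(W2)** If $\mathfrak l$ is a standard Levi subalgebra, with the restricted form, then $\mathcal W(\mathfrak g)\subset\mathcal W(\mathfrak l)\subset\pi$. Moreover $\mathcal W(\mathfrak l)$ is the tensor product of $\mathcal W([\mathfrak l,\mathfrak l])$ and the Heisenberg vertex algebra of the centre of $\mathfrak l$.
- **(W3)** An isometry of $\mathfrak h$ permuting the simple roots preserves $\mathcal W(\mathfrak g)$.

A *twist* of $\mathfrak g$ is an isometry $\sigma$ of finite order as in (W3). We choose the $u^a$ to be eigenvectors of $\sigma$. In a $\sigma$-twisted module, $u^a$ has a mode $u^a_n$ for each $n\in\mathbb Q$ such that $\sigma u^a=e^{-2\pi in}u^a$. Ordinary modules correspond to $\sigma=1$.

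### 2.2 The main theorem

Let $s>0$ be rational and $y\in\mathfrak h$. We call $(s,y)$ *admissible* if $P_a(y)=0$ whenever $u^a$ has no mode of index $s\Delta_a$. We then define shifted modes
$$\xi^a_e=u^a_{s\Delta_a+e}-\delta_{e,0}P_a(y).$$

**Definition 2.1.** A $\sigma$-twisted module has *type* $(s,y)$ if each of its vectors is killed by all sufficiently long products of modes $\xi^a_e$ with $e\ge0$. These modules form a category $\mathcal C(\mathfrak g,\sigma;s,y)$.

This depends only on the $\mathsf W$-orbit of $y$, so we may assume that the centraliser $\mathfrak l$ of $y$ is a standard Levi subalgebra. Admissibility says that $P_a(\sigma^{-1}y)=P_a(e^{-2\pi is}y)$ for all $a$. Hence there is $w\in\sigma\mathsf W$ with
$$wy=e^{2\pi is}y.$$
It preserves the roots of $\mathfrak l$. After multiplying it by an element of the Weyl group $\mathsf W_{\mathfrak l}$ of $\mathfrak l$, we may assume that $w$ is a twist of $\mathfrak l$.

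**Theorem 2.2.** *There are equivalences of categories, acting as the identity on the underlying vector spaces and linear maps,*
$$\mathcal C(\mathfrak g,\sigma;s,y)\;\simeq\;\mathcal C(\mathfrak l,w;s,y)\;\simeq\;\mathcal C(\mathfrak l,w;s,0).$$
*In particular, corresponding modules have the same submodules.*

The second equivalence is the dilaton shift. Since $y$ is central in $\mathfrak l$, it consists in subtracting $\kappa(h,y)$ from the mode $b^h_s$, for $h$ in the centre. The content of the theorem is the first equivalence.

**Example 2.3.** Take $\sigma=1$. If $y$ is regular, then $\mathcal W(\mathfrak l)=\pi$ and we obtain twisted Heisenberg modules. If $\mathfrak g=\mathfrak{so}_{2n}$, $s=\frac12$ and $y=(1,0,\dots,0)$, then $\mathfrak l=\mathfrak{gl}_1\times\mathfrak{so}_{2n-2}$, and $w$ acts on the second factor by the diagram automorphism. Outer twists are therefore needed even to describe ordinary modules.

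### 2.3 Arbitrary dilaton shifts

Consider a polar part $\sum_{j=1}^py_jx^{-s_j}$ with rational $s_1>\dots>s_p>0$. Suppose that some $w\in\mathsf W$ satisfies $wy_j=e^{2\pi is_j}y_j$ for all $j$. After conjugation, the common centraliser $\mathfrak l_j$ of $y_1,\dots,y_j$ is standard for every $j$. Let $w_j\in w\mathsf W_{\mathfrak l_j}$ be the element which is a twist of $\mathfrak l_j$.

**Corollary 2.4.** *Every $w_p$-twisted $\mathcal W(\mathfrak l_p)$-module generated by highest weight vectors carries an ordinary $\mathcal W(\mathfrak g)$-module structure with the same submodules. If $\mathfrak l_p=\mathfrak h$, the $w$-twisted Fock modules thus become simple $\mathcal W(\mathfrak g)$-modules.*

*Proof.* Such a module has type $(s_p,0)$. A module of type $(s_j,y_j)$ also has type $(s_{j-1},0)$, directly from Definition 2.1. Apply Theorem 2.2 for $j=p,\dots,1$, with $(\mathfrak l_0,w_0)=(\mathfrak g,1)$. ∎

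## 3. Proof of Theorem 2.2

The proof has four steps.

1. We extend scalars to functions on a covering of the punctured disc, and filter the result by the order of vanishing along the dilaton shift.
2. We invert the linear part of the Miura map, which identifies the two completed algebras.
3. We correct this identification so that it respects the twists.
4. We show that modules of type $(s,y)$ are exactly those which extend to the completion.

Throughout, $V$ is a graded vertex algebra freely generated by elements $u^a$ of positive integer weights $\Delta_a$, and $c\in\mathbb C^\ell$. In the application $c_a=P_a(y)$. We fix an integer $m\geq1$ such that $ms\in\mathbb Z$ and the orders of all twists divide $m$. We put $\varepsilon=1/(3m)$, so that $s\ge3\varepsilon$.

### 3.1 The filtration

Regard $R=\mathbb C[z^{\pm1/m}]$ as a commutative vertex algebra with derivation $d/dz$. Let $B=V\otimes R$, with translation operator $T$. Multiplication by $R$ commutes with all operators $p_{(n)}$, and
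$$(z^\beta p)_{(n)}=\sum_{j\ge0}\binom\beta j z^{\beta-j}p_{(n+j)}.\tag{3.1}$$
Put
$$\xi^a=z^{(s+1)\Delta_a}u^a-c_a,\qquad \eta^a=z^{\theta_a}\xi^a,$$
where $\theta_a\in\frac1m\mathbb Z$ will be chosen as convenient. A *monomial* is an element
$$z^\beta\,\eta^{a_1}_{(-1-k_1)}\cdots\eta^{a_l}_{(-1-k_l)}1,\qquad k_i\ge0.$$
Its *order* is $\beta+\sum_i(\varepsilon+\theta_{a_i}-k_i)$ and its *degree* is $\sum_i\Delta_{a_i}$. Let $F^\lambda$ be the span of the monomials of order at least $\lambda$.

**Lemma 3.1.** *The spaces $F^\lambda$ do not depend on the $\theta_a$. They satisfy*
$$F^\lambda{}_{(n)}F^\mu\subset F^{\lambda+\mu+n+1}\quad(n\in\mathbb Z),\qquad F^\lambda{}_{(n)}F^\mu\subset F^{\lambda+\mu+n+1+\varepsilon}\quad(n\ge0).$$
*The associated graded $\operatorname{gr}B$ is the polynomial $R$-algebra on the symbols of the $T^k\xi^a$, $k\ge0$.*

*Proof.* First take $\theta_a=-(s+1)\Delta_a$, so that $\eta^a=u^a-c_az^{-(s+1)\Delta_a}$. Let $F^\lambda_d$ be the span of the monomials of order at least $\lambda$ and degree at most $d$. A normally ordered product of derivatives of the $u^a$, of conformal weight $\Delta$ and degree $d$, contains $\Delta-d$ derivatives. Substituting for the $u^a$, we find that it lies in
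$$F_d^{-\Delta-sd}.\tag{3.2}$$

We claim that the inclusions of the lemma hold for $F^\lambda_d$ and $F^\mu_{d'}$, with degree at most $d+d'$ in the first and at most $d+d'-1$ in the second.

For $n\ge0$, the product $\eta^a_{(n)}\eta^b=u^a_{(n)}u^b$ has weight $\Delta=\Delta_a+\Delta_b-n-1$. By (3.2) its degree is at most $\Delta$, and its order is at least
$$-(s+1)\Delta\;\ge\;\operatorname{ord}\eta^a+\operatorname{ord}\eta^b+n+1+(s-2\varepsilon).$$
Since $s-2\varepsilon\ge\varepsilon$, the claim holds for two generators.

We now consider $p_{(n)}p'$ for monomials $p,p'$, by induction on $d+d'$. The case $p\in R$ is immediate. Suppose $p=\eta^a$. For $n<0$ the claim holds by definition. For $n\ge0$ the product vanishes if $p'\in R$. Otherwise write $p'=\eta^b_{(-1-k)}p''$ and use
$$\eta^a_{(n)}p'=\eta^b_{(-1-k)}\eta^a_{(n)}p''+\sum_{j\ge0}\binom nj\big(\eta^a_{(j)}\eta^b\big)_{(n-1-k-j)}p''.$$
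The induction hypothesis applies to every term, and each gains $\varepsilon$ in order and loses one in degree.

For a general $p=\eta^a_{(-1-k)}p''$, use
$$p_{(n)}p'=\sum_{j\ge0}\binom{k+j}{j}\Big(\eta^a_{(-1-k-j)}\,p''_{(n+j)}p'+(-1)^k\,p''_{(n-1-k-j)}\,\eta^a_{(j)}p'\Big).$$
The induction hypothesis handles the first terms, with the required gain when $n\ge0$. The second terms always have that gain, by the case $p=\eta^a$ followed by the induction hypothesis. This proves the claim.

By the claim and the commutator formula, reordering a monomial changes it by terms of higher order and lower degree. So $F^\lambda$ is spanned by the ordered monomials of order at least $\lambda$. The ordered monomials form a basis of $B$, because $V$ is freely generated. Hence $\operatorname{gr}B$ is the polynomial algebra on the symbols of the $T^k\eta^a$. These are related to the symbols of the $T^k\xi^a$ by an invertible triangular change of variables over $R$.

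Finally, let $\tilde\eta^a$ be the generators for another choice of the $\theta_a$. By (3.1) and the claim, their monomials lie in the expected $F^\lambda$. Conversely, (3.1) expresses $\eta^a_{(-1-k)}$ through the $\tilde\eta^a_{(n)}$. The terms with $n<0$ produce monomials of the same order, and those with $n\ge0$ lower the degree without lowering the order. Induction on the degree gives the opposite inclusion. ∎

All products extend by continuity to the completion $\widehat B=\varprojlim B/F^\lambda$, whose filtration we also denote by $F^\lambda$. An *isomorphism* of such completions will mean a bijection preserving the filtration and all the products.

### 3.2 The degree one condition

Let $V\subset V'$ be a graded inclusion of two such algebras with the same number of generators. Write $u^a=Q_a(u')+(\text{terms with derivatives})$, where the $Q_a$ are polynomials. Choose $c'$ and put $c=Q(c')$.

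**Lemma 3.2.** *If the Jacobian matrix $\partial_bQ_a(c')$ is invertible, the inclusion extends to an $R$-linear isomorphism $\widehat B\to\widehat B'$, and*
$$\xi^a\equiv\sum_b\partial_bQ_a(c')\,\xi'^b\pmod{F^{2\varepsilon}}.\tag{3.3}$$

*Proof.* A term of $u^a$ with a derivative has degree at most $\Delta_a-1$. By (3.2), its product with $z^{(s+1)\Delta_a}$ lies in $F^s\subset F^{3\varepsilon}$. In $Q_a(u')$ substitute $u'^b=\eta'^b+c'_bz^{-(s+1)\Delta'_b}$ and multiply by $z^{(s+1)\Delta_a}$. The constant term is $c_a$, the linear term is the right-hand side of (3.3), and the others lie in $F^{2\varepsilon}$. This proves (3.3).

By Lemma 3.1 the inclusion is filtered and induces an isomorphism $\operatorname{gr}B\to\operatorname{gr}B'$. It therefore induces an isomorphism of the completions. ∎

### 3.3 Straightening the twist

Let $\tau$ be the automorphism $z^\beta\mapsto e^{2\pi i\beta}z^\beta$ of $R$. The next lemma is a form of H. Cartan's averaging argument for linearising finite group actions.

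**Lemma 3.3.** *Let $\gamma_1,\gamma_2$ be $\tau$-semilinear automorphisms of $\widehat B$ with $\gamma_1^m=\gamma_2^m=1$, inducing the same map on $\operatorname{gr}B$. Then $\gamma_1=g\gamma_2g^{-1}$ for an $R$-linear automorphism $g$ inducing the identity on $\operatorname{gr}B$.*

*Proof.* For $j\ge1$, let $U_j$ be the group of $R$-linear automorphisms $g$ such that $g-1$ raises the order by at least $j\varepsilon$. The series $\log$ and $\exp$ converge. They identify $U_j$ with the space of $R$-linear derivations of all the products which raise the order by at least $j\varepsilon$.

Suppose that $\gamma_1\gamma_2^{-1}\in U_j$; this holds for $j=1$. The elements $g_i=\gamma_1^i\gamma_2^{-i}$ lie in $U_j$ and satisfy $g_{i+1}=g_1\cdot\gamma_2g_i\gamma_2^{-1}$ and $g_m=g_0=1$. Put $X=\frac1m\sum_{i=0}^{m-1}\log g_i$. Modulo operators raising the order by $(j+1)\varepsilon$, averaging the relation gives
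$$X\equiv\log g_1+\gamma_2X\gamma_2^{-1}.$$
Hence $(e^{-X}\gamma_1e^X)\gamma_2^{-1}\in U_{j+1}$. Replace $\gamma_1$ by $e^{-X}\gamma_1e^X$ and repeat. The product of the successive $e^X$ converges to the required $g$. ∎

### 3.4 From vertex algebras to modules

Let $\sigma$ be a twist, let $(s,c)$ be admissible, and put $\gamma=\sigma\otimes\tau$. The $\xi^a$ are eigenvectors of $\gamma$, so $\gamma$ preserves the filtration.

On a $\sigma$-twisted $V$-module $M$, define $Y(z^\beta u,x)=x^\beta Y(u,x)$. In particular
$$Y(\xi^a,x)=\sum_e\xi^a_e\,x^{-e}.$$
The fields of the invariant subalgebra $B^\gamma$ involve only integer powers of $x$. The twisted Borcherds identity for $V$ is, term by term, the ordinary one for $B^\gamma$. Thus twisted $V$-modules are the same as $B^\gamma$-modules with $Y(z,x)=x$.

For $\eta\in B^\gamma$, let $\eta(x)_+$ and $\eta(x)_-$ be the parts of $Y(\eta,x)$ with non-negative and negative powers of $x$. For all $p\in B$,
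$$k!\,Y(\eta_{(-1-k)}p,x)=\partial_x^k\eta(x)_+\,Y(p,x)+Y(p,x)\,\partial_x^k\eta(x)_-.\tag{3.4}$$

Call $v\in M$ *bounded* if there is $C$ such that $Y(p,x)v=O(x^{\lambda-C})$ for all $\lambda$ and all $p\in F^\lambda$.

**Proposition 3.4.** *A vector is bounded if and only if it is killed by all sufficiently long products of modes $\xi^a_e$ with $e\ge0$. If it is killed by each of these modes, one can take $C=0$. The bounded vectors form a submodule.*

*Proof.* Choose $\theta_a\in[-1,0)$ so that $\eta^a$ is invariant. The modes $\eta^a_{(n)}$ with $n\ge0$ are then exactly the $\xi^a_e$ with $e\ge0$. Also $\operatorname{ord}\eta^a<0$.

Suppose that long products of these modes kill $v$. Together with $v$, the vectors obtained by applying such products span a finite-dimensional space $E$. Choose $J$ such that $\eta^a_{(n)}E=0$ for $n\ge J$. Let $E_i\subset E$ consist of the vectors killed by all products of $i$ such modes. We claim that, for every monomial $p$,
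$$Y(p,x)E_i=O\big(x^{\operatorname{ord}p-(i-1)J}\big).$$
This is clear for $p=z^\beta$, and follows from (3.4) by induction on the number of factors. Indeed, $\partial_x^k\eta(x)_+$ does not lower exponents. The operator $\partial_x^k\eta(x)_-$ maps $E_i$ to $E_{i-1}$ and lowers exponents by at most $J+k$, while $\eta_{(-1-k)}$ lowers the order by at least $k$. Hence $v$ is bounded, with $C=0$ if $v\in E_1$.

Conversely, let $v$ be bounded and take $N$ with $N\varepsilon>C$. For any $k_i\ge0$, the monomial
$$p=z^{N+\sum k_i}\,\eta^{a_1}_{(-1-k_1)}\cdots\eta^{a_N}_{(-1-k_N)}1$$
has order at least $N\varepsilon$. So $Y(p,x)v$ contains only positive powers of $x$. By (3.4),
$$Y(p,x)v=\sum_{n_1,\dots,n_N\in\mathbb Z}\ \prod_i\binom{-n_i-1}{k_i}\;x^{-\sum n_i}\;{:}\eta^{a_1}_{(n_1)}\cdots\eta^{a_N}_{(n_N)}{:}\,v .$$
For a fixed value of $\sum n_i$, only finitely many of the normally ordered products are non-zero on $v$. The products of binomial coefficients span all polynomials in $n_1,\dots,n_N$. So each normally ordered product with $\sum n_i\ge0$ kills $v$. Taking all $n_i\ge0$, we see that every product of $N$ modes $\xi^a_e$ with $e\geq0$ kills $v$.

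Finally, let $q\in B^\gamma\cap F^\mu$ and $p\in F^\lambda$. Then
$$[q_{(n)},Y(p,x)]=x^n\sum_{j\ge0}\binom njY(z^{-j}q_{(j)}p,x),$$
and $z^{-j}q_{(j)}p\in F^{\lambda+\mu+1}$ for all $j$. So $q_{(n)}v$ is bounded whenever $v$ is. ∎

In particular, a module generated by a vector killed by all $\xi^a_e$ with $e\ge0$ has type $(s,c)$. On any module of this type, $Y(p,x)v$ extends by continuity to $p\in\widehat B$.

**Proposition 3.5.** *Let $\Theta:\widehat B\to\widehat B'$ be an $R$-linear isomorphism with $\Theta\gamma=\gamma'\Theta$. Then $Y\mapsto Y\circ\Theta$ is an equivalence from twisted $V'$-modules of type $(s,c')$ to twisted $V$-modules of type $(s,c)$.*

*Proof.* Let $p,q\in B^\gamma$, let $v$ be a vector, and let $i,k,r\in\mathbb Z$. Since $(z^{-j}p)_{(n)}=p_{(n-j)}$ on the module, the Borcherds identity to be checked reads
$$\sum_{j\ge0}\binom ij\big(z^{-j}p_{(r+j)}q\big)_{(i+k)}v=\sum_{j\ge0}(-1)^j\binom rj\Big(p_{(i+r-j)}q_{(k+j)}v-(-1)^rq_{(k+r-j)}p_{(i+j)}v\Big).$$
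It holds when $p,q$ are replaced by elements $p',q'\in B'^{\gamma'}$. By averaging over $\gamma'$, we can choose these as close to $\Theta p,\Theta q$ as we wish.

On the left, the difference between $z^{-j}p'_{(r+j)}q'$ and $\Theta(z^{-j}p_{(r+j)}q)$ then has large order, uniformly in $j$, by Lemma 3.1. Its mode of index $i+k$ therefore kills $v$. On the right, the vectors $q'_{(k+j)}v$ and $p'_{(i+j)}v$ stabilise uniformly in $j\ge0$, and only finitely many are non-zero. Since these vectors are bounded, the remaining modes stabilise on them too.

So $Y\circ\Theta$ defines a module, and all its vectors are bounded because $\Theta$ is filtered. The inverse functor is given by $\Theta^{-1}$. On a given vector, each mode of one algebra agrees with a mode of an element of $B$ or $B'$ for the other. Hence the two structures have the same morphisms and submodules. ∎

### 3.5 End of the proof

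Take $V=\mathcal W(\mathfrak g)$ and $V'=\mathcal W(\mathfrak l)$, and let $c,c'$ be the values of their basic invariants at $y$. The stabiliser of $y$ is $\mathsf W_{\mathfrak l}$, so $\mathfrak h/\mathsf W_{\mathfrak l}\to\mathfrak h/\mathsf W$ is étale at the image of $y$. By Lemma 3.2, the inclusion (W2) gives an isomorphism $\iota:\widehat B\to\widehat B'$.

Put $\gamma=\sigma\otimes\tau$ and $\gamma'=w\otimes\tau$. As $w\in\sigma\mathsf W$, we have $\sigma P_a=wP_a$. So the element $\sigma u^a-wu^a$ of $V'$ consists of terms with derivatives. By (3.2),
$$\iota\gamma\xi^a-\gamma'\iota\xi^a=e^{2\pi is\Delta_a}z^{(s+1)\Delta_a}(\sigma u^a-wu^a)\in F^{3\varepsilon}.$$
Therefore $\iota\gamma\iota^{-1}$ and $\gamma'$ agree on $\operatorname{gr}B'$. Lemma 3.3 gives $g$ with $\iota\gamma\iota^{-1}=g\gamma'g^{-1}$.

The isomorphism $\Theta=g^{-1}\iota$ satisfies $\Theta\gamma=\gamma'\Theta$, and it still satisfies (3.3). Proposition 3.5 now gives the first equivalence of Theorem 2.2. ∎

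# Part II – Applications to Whittaker modules

## 4. Whittaker modules of arbitrary rank

### 4.1 The simplicity criterion

**Definition 4.1.** A *Whittaker datum of rank $s$* for $(\mathfrak g,\sigma)$ assigns a scalar $\chi_{a,n}$ to each mode $u^a_n$ with $n\ge s(\Delta_a-1)$, with $\chi_{a,n}=0$ for $n>s\Delta_a$. A *Whittaker vector* with this datum satisfies $u^a_nv=\chi_{a,n}v$ for all these modes. We denote by $M_s(\chi)$ the universal module generated by such a vector.

The *leading term* of $\chi$ is the element $y\in\mathfrak h$, defined up to $\mathsf W$, with $P_a(y)=\chi_{a,s\Delta_a}$. Here the right-hand side is zero if there is no such mode. By Proposition 3.4, a Whittaker vector generates a module of type $(s,y)$, with bounds on pole orders that do not depend on the module. So the universal module exists, as the submodule generated by the diagonal vector in the product of all such cyclic modules.

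For the Virasoro algebra and integer $s$, a datum prescribes the eigenvalues of $L_s,\dots,L_{2s}$, as in [GT12].

**Theorem 4.2.** *The module $M_s(\chi)$ is always non-zero, and the following hold.*

1. *Let $y$ be the leading term, with centraliser $\mathfrak l$. Under Theorem 2.2, $M_s(\chi)$ is the tensor product of a twisted Fock module for the centre of $\mathfrak l$ and a module $M_s(\chi')$ for $([\mathfrak l,\mathfrak l],w)$ whose leading term is zero. The submodule lattices of $M_s(\chi)$ and $M_s(\chi')$ are isomorphic. In particular, $M_s(\chi)$ is simple if $y$ is regular.*

2. *Suppose that $\mathfrak g\neq0$ is semisimple and $y=0$. If $\chi=0$, then $M_s(\chi)$ is not simple. Otherwise put $s'=\max\{n/\Delta_a:\chi_{a,n}\ne0\}$. If there is a mode $u^a_n$ with*
$$s'(\Delta_a-1)\le n<s(\Delta_a-1),$$
*then $M_s(\chi)$ is not simple. If there is none, $\chi$ is a datum of rank $s'$ with non-zero leading term, and $M_s(\chi)=M_{s'}(\chi)$.*

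After each use of the last alternative in (2), part (1) lowers the semisimple rank. The two rules therefore decide simplicity in finitely many steps. For the Virasoro algebra and integer $s$, they say that the module is simple exactly when the eigenvalue of $L_{2s}$ or of $L_{2s-1}$ is non-zero. This is the criterion of [LGZ11, FJK12].

### 4.2 Transporting Whittaker vectors

**Lemma 4.3.** *There is a bijection $\chi\mapsto\chi'$ between the data of rank $s$ and leading term $y$ for $(\mathfrak g,\sigma)$ and for $(\mathfrak l,w)$, with the following property. Under the first equivalence of Theorem 2.2, the Whittaker vectors with datum $\chi$ are exactly those with datum $\chi'$.*

*Proof.* Encode a datum by the polynomials
$$\chi^a(z)=\sum_{0<e\le s}\chi_{a,s\Delta_a-e}\,z^e .$$
Choose $\theta_a\in[-s-1,-s)$ so that $\eta^a$ is invariant, and put $\tilde\eta^a=\eta^a-z^{\theta_a}\chi^a(z)$. A vector $v$ is Whittaker exactly when $\tilde\eta^a_{(n)}v=0$ for all $n\ge0$.

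Let $p$ be a monomial of order at least $\varepsilon$, and substitute $\eta^a=\tilde\eta^a+z^{\theta_a}\chi^a(z)$. We obtain an element $p_\chi\in R$, plus monomials in the $\tilde\eta^a$ with at least one factor. All terms have order at least $\operatorname{ord}p$. Each factor contributes at most $\varepsilon-s-\frac1m$ to the order. So the prefactor $z^\beta$ of each of these monomials has $\beta\ge s+\frac1m$. By (3.4),
$$Y(p,x)v=p_\chi(x)\,v+O(x^{s+1/m}).\tag{4.1}$$
This extends to all $p\in F^\varepsilon\widehat B$, after expanding $p$ in monomials.

Suppose that $p$ has order at least $2\varepsilon$ and $l\ge1$ factors. A term of $p_\chi$ involving the coefficients of $z^{e_1},\dots,z^{e_l}$ in the $\chi^a$ has exponent
$$e=\operatorname{ord}p-l\varepsilon+\textstyle\sum_ie_i .$$
Since each $e_i\ge3\varepsilon$, we get $e-e_i\ge(2l-1)\varepsilon>0$. So the coefficient of $z^e$ in $p_\chi$ depends only on lower coefficients of $\chi$.

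Apply this to $p=\Theta^{-1}\xi'^b$. By (3.3), this element equals $\sum_aK_{ba}\xi^a$ modulo $F^{2\varepsilon}$, for an invertible matrix $K$ which respects the eigenspaces of the twists. By (4.1), $v$ is a Whittaker vector for $(\mathfrak l,w)$. The coefficient of $z^e$ in its datum $\chi'$ is $K$ applied to the coefficient of $z^e$ in $\chi$, plus a polynomial in lower coefficients. So $\chi\mapsto\chi'$ is a bijection.

The same argument for $\Theta$ shows that a non-zero Whittaker vector with datum $\chi'$ is a Whittaker vector for $(\mathfrak g,\sigma)$. Its datum is $\chi$, by injectivity. ∎

*Proof of Theorem 4.2.* By Lemma 4.3 and the universal properties, $M_s(\chi)$ corresponds to a universal Whittaker module for $\mathcal W(\mathfrak l)$. By (W2), this is a tensor product. For the generators of weight one, the datum prescribes all modes $b^h_n$ with $n\ge0$. The corresponding factor is thus a twisted Fock module, which is simple because $\kappa$ is non-degenerate.

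A simple module of countable dimension has only scalar endomorphisms. By the density theorem, the submodules of its tensor product with a second module correspond to those of the second module. This proves (1).

We prove non-vanishing by induction on the semisimple rank. By (W2) we may assume that $\mathfrak g\ne0$ is semisimple. If $\chi=0$, the highest weight vector of any $\sigma$-twisted Fock module of $\pi$ is a Whittaker vector. If $\chi\ne0$, extend it by zero to a datum of rank $s'=\max\{n/\Delta_a:\chi_{a,n}\ne0\}$. This datum has non-zero leading term and defines a quotient of $M_s(\chi)$. The quotient is non-zero by (1) and the induction hypothesis.

To prove (2), it suffices to find two non-zero quotients in which some mode acts on the generator by different scalars. Suppose $\chi=0$. The fixed space $\mathfrak h^\sigma$ is non-zero, so some $P_a$ is non-constant on it. The eigenvalue of $u^a_0$ on the highest weight vector of a twisted Fock module is then a non-constant function of the weight.

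Suppose instead that $\chi\neq0$ and that $u^a_n$ is a mode as in (2). Put $s''=\max(s',n/\Delta_a)$. Then $0<s''<s$ and $s''(\Delta_a-1)\le n\le s''\Delta_a$. So $\chi$ extends to a datum of rank $s''$ with any prescribed value of $\chi_{a,n}$, and each extension gives a non-zero quotient.

If there is no such mode, the data of ranks $s$ and $s'$ involve the same modes. ∎

### 4.3 The Gaiotto module

**Corollary 4.4.** *Let $\mathfrak g$ be simple with Coxeter number $h$, let $u^\ell$ be the generator of weight $h$, and let $\Lambda\ne0$. The universal module generated by a vector $v$ with*
$$u^a_nv=\delta_{a,\ell}\,\delta_{n,1}\Lambda\, v\qquad(n\ge1)$$
*is simple. Every module of the same type is a direct sum of copies of it.*

*Proof.* This is a datum of rank $s=1/h$. By [Kos59], its leading term is a regular eigenvector of a Coxeter element $w$, so Theorem 4.2 gives simplicity. The $w$-twisted Heisenberg algebra has no zero modes, and its positive modes all have index at least $1/h$. By the algebraic Stone–von Neumann theorem, every object of $\mathcal C(\mathfrak h,w;s,0)$ is a direct sum of copies of the Fock module. ∎

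## 5. Whittaker modules for $\mathcal W(\mathfrak{gl}_n)$

### 5.1 Statement of the result

Write $k+n=\alpha_+^2$, $\alpha_-=-1/\alpha_+$ and $\alpha=\alpha_++\alpha_-$. In terms of orthonormal Heisenberg fields $b^1,\dots,b^n$, the Miura generators $U^i$ are defined by
$${:}(\alpha\partial+b^1)\cdots(\alpha\partial+b^n){:}=\sum_{i=0}^nU^i\,(\alpha\partial)^{n-i},\qquad U^0=1.$$
We collect their modes in the polynomials
$$D_p(t)=\sum_{i=0}^nU^i_p\prod_{j=0}^{n-i-1}(t-j\alpha).$$
The Miura operator multiplied by $x^n$ is then $\sum_px^{-p}D_p(\alpha x\partial_x)$.

For a monic polynomial $q$ of degree $f$, let $V(q)$ be the Verma module of $\mathcal W(\mathfrak{gl}_f)$ on whose highest weight vector $D_0(t)$ acts by $q(t)$. Let $t_1,\dots,t_f$ be the roots of $q$. The Kac determinant formula [Wat89, BS93] says that $V(q)$ is simple if and only if
$$t_i-t_j\notin\mathbb Z_{>0}\,\alpha_++\mathbb Z_{>0}\,\alpha_-\qquad\text{for all }i\ne j.\tag{5.1}$$

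Now let $\chi(t)\ne0$ be any polynomial of degree $f<n$, and write $\chi=\Lambda q$ with $q$ monic. For $\mu\in\mathbb C$, let $M(\chi,\mu)$ be the universal module generated by a vector $v$ with
$$D_1(t)v=\chi(t)v,\qquad D_p(t)v=0\quad(p\ge2),\qquad U^1_0v=\mu v.\tag{5.2}$$
The eigenvalues of the first modes $U^i_1$ are thus arbitrary, provided they are not all zero.

**Theorem 5.1.** *The module $M(\chi,\mu)$ is the restriction of $M'\otimes V(q)$ along*
$$\mathcal W(\mathfrak{gl}_n)\subset\mathcal W(\mathfrak{gl}_{n-f})\otimes\mathcal W(\mathfrak{gl}_f),$$
*where $M'$ is a simple Whittaker module. Its lattice of submodules is isomorphic to that of $V(q)$. In particular, it has a unique simple quotient, and it is simple if and only if the roots of $\chi$ satisfy (5.1).*

### 5.2 Proof of Theorem 5.1

Put $r=n-f$ and $s=1/r$. Denote the modes of the two tensor factors by $D'_p$ and $D''_p$. The Miura operator of $\mathfrak{gl}_n$ is the product of those of the factors, which gives
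$$D_p(t)=\sum_{i+j=p}D'_i\big(t-(f+j)\alpha\big)\,D''_j(t).\tag{5.3}$$

Modulo derivatives, the inclusion is the multiplication of monic polynomials. Its Jacobian is invertible at the coprime pair $(t^r+\Lambda,\;t^f)$, whose product is $t^n+\Lambda t^f$. Apply Lemma 3.2 and Proposition 3.5 with trivial twists. They show that restriction is an equivalence between the categories of modules of the corresponding types, and that it preserves submodules.

Let $v$ satisfy (5.2). Then $U^i_1v=0$ for $i<r$ and $U^r_1v=\Lambda v$. So $v$ is killed by all shifted modes with $e\ge0$, and the module it generates extends to the tensor product. By Proposition 3.4 with $C=0$, the shifted modes of the tensor product with $e\ge0$ also kill $v$. For the first factor, these include all positive modes. Hence
$$D'_p(t)v=\delta_{p,1}\Lambda v\qquad(p\ge1).\tag{5.4}$$
The two factors commute, so for $p\ge1$ equation (5.3) becomes
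$$D_p(t)v=\Lambda D''_{p-1}(t)v+\sum_{j\ge p}D'_{p-j}\big(t-(f+j)\alpha\big)D''_j(t)v.\tag{5.5}$$

Suppose that $D''_j(t)v\ne0$ for some $j\ge1$, and take the largest such $j$. Then (5.5) gives $D_{j+1}(t)v\ne0$, contradicting (5.2). So the positive modes of the second factor kill $v$. The case $p=1$ of (5.5) now gives $D''_0(t)v=q(t)v$. The eigenvalue of $U'^1_0$ is then determined by $\mu$ and $q$.

Conversely, these conditions together with (5.4) imply (5.2), again by (5.5). The universal modules therefore agree, that is, $M(\chi,\mu)=M'\otimes V(q)$. Here $M'$ is the universal module defined by (5.4) and the eigenvalue of $U'^1_0$.

These relations form a Whittaker datum of rank $1/r$ for $\mathfrak{gl}_r$. Its leading term is regular, because $t^r+\Lambda$ has simple roots. So $M'$ is simple by Theorem 4.2, and the submodules of $M'\otimes V(q)$ correspond to those of $V(q)$. ∎

### 5.3 The case of $\mathfrak{sl}_n$

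The Miura operator of $\mathfrak{gl}_n$ is obtained from that of $\mathfrak{sl}_n$ by replacing $\alpha\partial$ with $\alpha\partial+U^1/n$. Take $\deg\chi\le n-2$ and $\mu=0$. All fields built from $U^1$ then act on $v$ without poles. By induction on $i$, the conditions on the positive modes of $U^i$ are the same for the two algebras. So $M(\chi,0)$ is the tensor product of the corresponding universal module for $\mathcal W(\mathfrak{sl}_n)$ and a Fock module, and the description of submodules and the criterion (5.1) carry over.

For $n=3$, the polynomial $\chi$ has at most one root, so the module is always simple. Degree one recovers the simplicity theorem of [AY26], and degree zero is the remaining case. For $n\ge4$, condition (5.1) can fail. The composition multiplicities are then those of a Verma module, which are determined in [Ara07].
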